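\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Equality of components for Schr\"odinger systems\\ with critical and supercritical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
$$
-\Delta u=u^{\alpha}v^{\beta},\qquad -\Delta v=u^{\beta}v^{\alpha}\qquad\mbox{in }\R^n,\ n\geq3 .
$$
For every $\alpha\in\R$ and $\beta\geq0$ we decide whether all bound states satisfy $u\equiv v$. When $\alpha+\beta>\frac{n+2}{n-2}$, this happens exactly for $\alpha<\beta+1$. We then drop all decay assumptions. For fixed $\beta>\frac2{n-2}$ we prove that $u\equiv v$ even when $\alpha$ slightly exceeds the Serrin exponent $\frac n{n-2}$, for all solutions if $n=3$ and for bounded solutions if $n\geq4$. The property fails already for some $\alpha<\frac{n+2}{n-2}$.
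\end{abstract}

\section{Introduction}

This paper is concerned with the stationary Schr\"odinger system
\begin{equation}\label{S}
\left\{\begin{array}{l}
-\Delta u=u^{\alpha}v^{\beta}\\
-\Delta v=u^{\beta}v^{\alpha}
\end{array}\right.\qquad\mbox{in }\R^n,
\end{equation}
where $n\geq3$, $\alpha\in\R$ and $\beta\geq0$. Such systems arise in models of two-component Bose--Einstein condensates. A {\em solution} is a pair of positive $C^2$ functions satisfying (\ref{S}). A {\em bound state} is a solution with $\inf u=\inf v=0$. This includes all solutions that tend to zero at infinity, and all solutions in $L^q\times L^q$ with $q<\infty$. We write
$$
\sigma=\alpha+\beta,\qquad p_*=\frac n{n-2},\qquad p^*=\frac{n+2}{n-2}.
$$

Li and Ma \cite{LM} proved that $u\equiv v$ if $\sigma=p^*$, $1\leq\alpha<\beta$ and $u,v\in L^{2n/(n-2)}$. For nonnegative exponents with $\sigma\leq p^*$, moving planes and spheres work without any integrability; see Reichel and Zou \cite{RZ} and Guo and Liu \cite{GL}. Quittner and Souplet \cite{QS} allowed $\sigma>p^*$. They proved that every solution has $u\equiv v$ if
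\begin{equation}\label{QS}
0\leq\alpha\leq\beta\qquad\mbox{and}\qquad\alpha\leq p_*.
\end{equation}
For bound states their argument needs only the first condition. They also gave examples with $u\not\equiv v$, for large exponents and for $\alpha=\beta+1$. Montaru, Sirakov and Souplet \cite{MSS} extended the positive result to a larger class of systems, and left open whether the bound $\alpha\leq p_*$ is optimal. V\'etois \cite{V} treated finite energy solutions when $\beta\geq1$ and $0\leq\alpha<\beta+1$. A $p$-Laplacian version of the critical case with $0\le\alpha\leq\beta$ was obtained recently in \cite{CDL}. Our aim is to go beyond both conditions in (\ref{QS}).

Let us recall what is known when $u\equiv v$, so that (\ref{S}) becomes
\begin{equation}\label{E}
-\Delta u=u^\sigma\qquad\mbox{in }\R^n.
\end{equation}
For real $q\leq p_*$, even the inequality $-\Delta u\geq u^q$ has no positive solution in $\R^n$; see \cite{AS}. Equation (\ref{E}) has no positive solution for $p_*<\sigma<p^*$ by \cite{GS}. For $\sigma=p^*$, by \cite{CGS}, its positive solutions are exactly
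\begin{equation}\label{bubble}
\left(\frac{\mu\sqrt{n(n-2)}}{\mu^2+|x-x_0|^2}\right)^{(n-2)/2},\qquad \mu>0,\ x_0\in\R^n.
\end{equation}

Our first result settles the problem for bound states.

\begin{mthm}\label{thm1}
Let $\alpha\in\R$ and $\beta\geq0$. Every bound state of (\ref{S}) satisfies $u\equiv v$ if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $\alpha<\beta+1$;
\item[(b)] $\sigma<p^*$;
\item[(c)] $\sigma=p^*$, $\beta>0$ and $\alpha\neq\beta+1$.
\end{itemize}
In case (b) there is no solution at all. In case (c) every solution has $u\equiv v$ and is of the form (\ref{bubble}). If (a), (b) and (c) all fail, there is a radial solution with $u\not\equiv v$ that tends to zero at infinity.
\end{mthm}

If $\beta\leq\frac2{n-2}$, then (a) implies (b), so Theorem \ref{thm1} holds with ``solution'' in place of ``bound state''. For the remaining $\beta$ we have the next two results.

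\begin{mthm}\label{thm2}
Let $\beta>\frac2{n-2}$.
\begin{itemize}
\item[(i)] If $\alpha\leq p_*$, every solution of (\ref{S}) satisfies $u\equiv v$.
\item[(ii)] There is $\varepsilon_1=\varepsilon_1(n,\beta)>0$ such that, for $p_*<\alpha<p_*+\varepsilon_1$, every bounded solution satisfies $u\equiv v$. If $n=3$, boundedness need not be assumed.
\end{itemize}
\end{mthm}

\begin{mthm}\label{thm3}
Let $\beta>\frac2{n-2}$. There is $\varepsilon_2=\varepsilon_2(n,\beta)>0$ such that, for every $\alpha>p^*-\varepsilon_2$, system (\ref{S}) has a bounded radial solution with $u\not\equiv v$.
\end{mthm}

Parts (b) and (c) of Theorem \ref{thm1} are known for $\alpha\geq0$, and are included to make the statement complete. The new content of that theorem is the sharp threshold $\alpha=\beta+1$ above the critical line. Theorem \ref{thm2}(ii) answers the question of \cite{MSS} for (\ref{S}) in the negative when $n=3$, and for bounded solutions in every dimension. Thus, without decay, neither $p_*$ nor $p^*$ is the threshold for $\alpha$.

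We do not find the true threshold. For solutions that are not bound states, the range $p_*+\varepsilon_1\leq\alpha\leq p^*-\varepsilon_2$, $\alpha<\beta+1$, remains open. So does Theorem \ref{thm2}(ii) for unbounded solutions when $n\geq4$.

The proofs in \cite{QS,MSS} use spherical means and the subharmonicity of $(u-v)_+$, which requires $\alpha\leq\beta$. We use $(u^\theta-v^\theta)_+^{1/\theta}$ instead. Comparisons between powers of the components appear earlier in \cite{BV,So}. Theorems \ref{thm2}(ii) and \ref{thm3} are motivated by the results of Bam\'on, Flores and del Pino \cite{BFP} on radial solutions of $-\Delta w=w^p+w^q$. In Theorem \ref{thm2}(ii), however, there is neither radial symmetry nor, in general, a variational structure. We adapt the shrinking spheres that \cite{RZ} used for supercritical Dirichlet problems, in the integral form of Chen, Li and Ou \cite{CLO}. The key step is to apply them only to the potential of the large values of the nonlinearity.

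Section 2 contains the comparison argument and Theorem \ref{thm2}(i). Theorems \ref{thm1}, \ref{thm2}(ii) and \ref{thm3} are proved in Sections 3, 4 and 5.

\section{Proof of the comparison of the components}

Let $\Gamma(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and put
$$
Th=\Gamma*h,\qquad f=u^\alpha v^\beta,\qquad g=u^\beta v^\alpha.
$$
Since $u$ and $v$ are positive and superharmonic, the Riesz representation gives
\begin{equation}\label{riesz}
u=\inf u+Tf,\qquad v=\inf v+Tg.
\end{equation}
Their means over spheres with a fixed center decrease to $\inf u$ and $\inf v$ as the radius tends to infinity.

\begin{lem}\label{L1}
Let $0<\theta\leq\min\{1,\beta+1-\alpha\}$. Every solution satisfies
$$
u^\theta\leq v^\theta+(\inf u)^\theta,\qquad v^\theta\leq u^\theta+(\inf v)^\theta .
$$
If $u\not\equiv v$, then, after exchanging $u$ and $v$ if necessary,
\begin{equation}\label{alt}
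c:=\inf u>0=\inf v,\qquad v\leq u\leq 2^{1/\theta}\max\{v,c\}.
\end{equation}
\end{lem}

{\bf Proof.} The function $\varphi(s)=(1-s^\theta)^{1/\theta}$ is convex on $(0,1)$, because $\varphi'(s)=-(s^{-\theta}-1)^{(1-\theta)/\theta}$ is nondecreasing. Hence $\Phi(a,b)=a\varphi(b/a)$ is convex on $\{a>b>0\}$. Let $w=(u^\theta-v^\theta)_+^{1/\theta}$. On the open set $\{u>v\}$ we have $w=\Phi(u,v)$, so
\begin{align*}
\Delta w&\geq\Phi_a\Delta u+\Phi_b\Delta v=w^{1-\theta}\big(v^{\theta-1}g-u^{\theta-1}f\big)\\
&=w^{1-\theta}(uv)^{\alpha+\theta-1}\big(u^{\beta+1-\alpha-\theta}-v^{\beta+1-\alpha-\theta}\big)\geq0 .
\end{align*}
As $w$ is continuous, nonnegative, and zero outside this set, it is subharmonic in $\R^n$. Since $w\leq u$, the value $w(x)$ is at most the mean of $u$ over any sphere centered at $x$. Thus $w\leq\inf u$, which is the first inequality. The second follows by symmetry.

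Suppose that both infima are positive. The averages of $u$ and $v$ over $B_R$ tend to the infima. So for large $R$ we have $u\leq2\inf u$ and $v\leq2\inf v$ on at least half of $B_R$. On that set $f$ is bounded below by a positive constant independent of $R$. Then $Tf(0)=\infty$, contradicting (\ref{riesz}).

We may therefore assume $\inf v=0$, which gives $v\leq u$. If also $\inf u=0$, then $u\equiv v$. Otherwise (\ref{alt}) holds. \hfill$\Box$

\medskip
It follows that
\begin{equation}\label{serrin}
\mbox{every solution has $u\equiv v$ if $\alpha<\beta+1$ and $\alpha\leq p_*$.}
\end{equation}
Indeed, (\ref{alt}) would give $-\Delta v\geq c^\beta v^\alpha$ in $\R^n$, which is impossible for $\alpha\leq p_*$.

\medskip
{\bf Proof of Theorem \ref{thm2}(i).} Here $\alpha\leq p_*<\beta+1$, so (\ref{serrin}) applies. \hfill$\Box$

\section{Proof of the result for bound states}

{\bf Proof of Theorem \ref{thm1}.} In case (a), Lemma \ref{L1} gives $u\leq v\leq u$ for every bound state.

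Consider cases (b) and (c). If $\beta=0$, then $u$ solves (\ref{E}). If $\alpha<1$, the same is true by (\ref{serrin}), and $u\equiv v$. In both situations the results recalled in Section 1 apply. For $\alpha\geq1$ and $\beta>0$ we recall the standard argument, in the form given by Li and Zhang \cite{LZ}.

Let $u_\lambda,v_\lambda$ be the Kelvin transforms with respect to $\partial B_\lambda(x_0)$. They solve (\ref{S}) with both right sides multiplied by $(\lambda/|x-x_0|)^{(n-2)(p^*-\sigma)}$. For small $\lambda$ we have $u_\lambda\leq u$ and $v_\lambda\leq v$ outside $B_\lambda(x_0)$. Increase $\lambda$ as long as this holds, and let $\bar\lambda(x_0)$ be the limiting value.

Suppose $\bar\lambda=\bar\lambda(x_0)<\infty$. Then $u-u_{\bar\lambda}$ and $v-v_{\bar\lambda}$ are nonnegative and superharmonic outside the ball. Since $\beta>0$, either both are positive there or both vanish identically, and the latter requires $\sigma=p^*$. If both are positive, they have positive radial derivative on the sphere and exceed a multiple of $|x|^{2-n}$ near infinity. Then $\lambda$ can be increased further, a contradiction. So $\sigma=p^*$, both differences vanish, and
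\begin{equation}\label{lim}
\lim_{|x|\to\infty}|x|^{n-2}(u(x),v(x))=\bar\lambda(x_0)^{n-2}(u(x_0),v(x_0)).
\end{equation}

If instead $\bar\lambda(x_0)=\infty$, then $|x|^{n-2}u\to\infty$. Hence $\bar\lambda$ is finite everywhere or infinite everywhere. A positive $C^1$ function that dominates all its Kelvin transforms outside the corresponding balls is constant \cite{LZ}, so $\bar\lambda$ is finite everywhere. This proves that there is no solution in case (b). In case (c), (\ref{lim}) shows that $u=kv$ for a constant $k$. Substitution in (\ref{S}) gives $k^{\alpha-\beta-1}=1$, so $k=1$, and (\ref{bubble}) follows.

Now suppose that (a), (b) and (c) all fail, so that $\sigma\geq p^*$ and $\alpha\geq\beta+1$. Let $W$ be the radial solution of (\ref{E}) with $W(0)=1$. It is positive and tends to zero; for $\sigma>p^*$ this is shown below. If $\beta=0$, take $u=W$ and let $v$ be a different rescaling of $W$. If $\alpha=\beta+1$, take $(u,v)=(2W,W/2)$.

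There remains the case $\sigma>p^*$, $\alpha>\beta+1$. Put $\gamma=2/(\sigma-1)$. For radial solutions, let $X=r^\gamma u$ and $Y=r^\gamma v$, viewed as functions of $\log r$. Then
\begin{equation}\label{EF}
X''+aX'-\ell X+X^\alpha Y^\beta=0,\qquad Y''+aY'-\ell Y+X^\beta Y^\alpha=0,
\end{equation}
where $a=n-2-2\gamma>0$ and $\ell=\gamma(n-2-\gamma)>0$.

For the initial values $u(0)=v(0)=1$ we have $X=Y$. The energy $\frac12X'^2-\frac\ell2X^2+\frac1{\sigma+1}X^{\sigma+1}$ vanishes at $-\infty$ and has derivative $-aX'^2$, so it is negative. Thus $X$ stays positive, and by LaSalle's principle $(X,X')\to(L,0)$, where $L^{\sigma-1}=\ell$.

In terms of the sum and the difference of the perturbations, the linearization of (\ref{EF}) at $X=Y=L$ is
$$
\xi_\pm''+a\xi_\pm'+\ell(\alpha\pm\beta-1)\xi_\pm=0 .
$$
All coefficients are positive, so this equilibrium is asymptotically stable. By continuous dependence, all initial values $(u(0),v(0))$ near $(1,1)$ give positive entire solutions with $r^\gamma u\to L$ and $r^\gamma v\to L$. Choose $u(0)\neq v(0)$. \hfill$\Box$

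\section{Proof of the equality beyond the Serrin exponent}

Fix $\beta>\frac2{n-2}$, and put
$$
\omega=\tfrac14\min\{1,\beta-\tfrac2{n-2}\},\qquad \alpha=p_*+\varepsilon,\qquad 0<\varepsilon\leq\omega/2 .
$$
Then $\beta+1-\alpha\geq2\omega$. Since $p_*+\beta>p^*$, we can fix $\kappa\in(0,1)$ with $(1-\kappa)(p_*+\beta)>p^*$. In this section $C$ depends only on $n$ and $\beta$, and ``$\varepsilon$ small'' means small in terms of $n$ and $\beta$.

Suppose that $(u,v)$ is a solution with $u\not\equiv v$. By Lemma \ref{L1}, with $A=2^{1/(2\omega)}$, we may assume
\begin{equation}\label{ord}
u=c+Tf,\qquad v=Tg,\qquad v\leq u\leq A\max\{v,c\},\qquad c>0 .
\end{equation}
In particular $f,g\leq u^\sigma$ and $g\geq v^\sigma$. With $\gamma=2/(\sigma-1)$, the scaling $(u,v)\mapsto r^\gamma(u,v)(x_0+r\,\cdot)$ preserves (\ref{S}) and (\ref{ord}), and replaces $c$ by $r^\gamma c$.

For $|x|\geq\lambda>0$ and a function $h$, write
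$$
t=\frac{|x|}\lambda,\qquad x^\lambda=\frac x{t^2},\qquad \phi(x)=1-t^{2-n},\qquad [h](x)=h(x)-t^{2-n}h(x^\lambda).
$$
We need three elementary facts. First, since $|x-x^\lambda|\leq2|x|\phi(x)$,
\begin{equation}\label{F1}
[h]\leq\phi\,\|h\|_R\quad\mbox{for }\lambda<|x|<R,\qquad \|h\|_R:=\sup_{B_R}|h|+2R\sup_{B_R}|\nabla h| .
\end{equation}
Second, if $h$ is bounded with compact support, a change of variables gives
\begin{equation}\label{F2}
[Th](x)=\int_{|y|>\lambda}G(x,y)\Big(h(y)-\big(\tfrac{\lambda}{|y|}\big)^{n+2}h(y^\lambda)\Big)dy,
\end{equation}
where
$$
G(x,y)=\Gamma(x-y)-c_n\Big(|x-y|^2+\lambda^{-2}(|x|^2-\lambda^2)(|y|^2-\lambda^2)\Big)^{(2-n)/2}\geq0 .
$$
Third,
\begin{equation}\label{F3}
G(x,y)\phi(y)\leq C\phi(x)\Gamma(x-y)\qquad\mbox{for }|x|,|y|>\lambda.
\end{equation}
To see this, take $\lambda=1$, so that $\phi(x)$ is comparable to $(|x|-1)/(|x|+1)$. If $|x|\geq2$ or $|y|-1\leq2(|x|-1)$, then $\phi(y)\leq C\phi(x)$. Otherwise $|x-y|\geq(|y|-1)/2$, and
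$$
\frac{G(x,y)}{\Gamma(x-y)}\leq C\,\frac{(|x|^2-1)(|y|^2-1)}{|x-y|^2}\leq C\,\frac{\phi(x)}{\phi(y)} .
$$

The next lemma is the shrinking sphere argument.

\begin{lem}\label{L2}
Let $K,R>0$, and suppose $u<K$ on $\partial B_R$. Put
$$
z_1=T\big((f-K^\sigma)_+1_{B_R}\big),\qquad z_2=T\big((g-K^\sigma)_+1_{B_R}\big).
$$
Assume that for each $\lambda\in(0,R)$ the following is true: if $[z_1]\leq0$ and $[z_2]\leq0$ on $\{|x|>\lambda\}$, then
\begin{equation}\label{H}
[u]\leq\kappa\phi u,\quad [v]\leq\kappa\phi v\qquad\mbox{on }\{\lambda<|x|<R,\ u>K/2\}.
\end{equation}
Then $u\leq K$ in $B_R$.
\end{lem}

{\bf Proof.} The set $S=\{x\in\overline{B}_R:u\geq K\}$ is a compact subset of $B_R$, and the densities of $z_1,z_2$ vanish outside $S$. Put $a_0=(n+2)/\sigma$ and $a_1=(1-\kappa)(n-2)$. Then $a_1>a_0$. For $|x|>\lambda$ define
$$
D(\lambda,x)=\min\left\{\frac{\log u(x^\lambda)-\log u(x)}{\log t},\ \frac{\log v(x^\lambda)-\log v(x)}{\log t}\right\}.
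$$
Since $u,v\in C^1$, this function extends continuously to $\{|x|\geq\lambda>0\}$. Therefore
$$
\Lambda=\{\lambda>0:\ D(\lambda,x)>a_0\mbox{ for all }x\in S\mbox{ with }|x|\geq\lambda\}
$$
is open. It contains $[R,\infty)$. Let $(\lambda_0,\infty)$ be its unbounded component, and suppose $\lambda_0>0$. Take $\lambda=\lambda_0$.

By continuity, $D(\lambda,x)\geq a_0$ for $x\in S$ with $|x|>\lambda$. At these points $f(x)\leq t^{-n-2}f(x^\lambda)$, and hence
$$
(f(x)-K^\sigma)_+\leq t^{-n-2}(f(x^\lambda)-K^\sigma)_+ .
$$
The same holds for $g$. By (\ref{F2}), $[z_1]\leq0$ and $[z_2]\leq0$, so (\ref{H}) holds.

The weighted arithmetic--geometric mean inequality gives $1-\kappa\phi\geq t^{-\kappa(n-2)}$. Thus (\ref{H}) implies $u(x)\leq t^{-a_1}u(x^\lambda)$ and $v(x)\leq t^{-a_1}v(x^\lambda)$. That is, $D(\lambda,x)\geq a_1$ for all $x$ in a neighborhood of $S$ with $|x|>\lambda$. By continuity this also holds for $x\in S$ with $|x|=\lambda$. So $\lambda_0\in\Lambda$, a contradiction.

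Hence $\Lambda=(0,\infty)$. If $x\in S$ and $x\neq0$, then $u(x)\leq(\lambda/|x|)^{a_0}u(x^\lambda)\to0$ as $\lambda\to0$, which is absurd. Thus $S\subset\{0\}$, and the lemma follows by continuity. \hfill$\Box$

\medskip
Now scale so that $c=1$, and set
$$
K=\max\{2A,4/\kappa\},\qquad m=\frac2{\alpha-1},\qquad \eta=n-2-m=\frac{(n-2)\varepsilon}{\alpha-1}.
$$

\begin{lem}\label{L3}
For $\varepsilon$ small, all $x\in\R^n$ and all $r>0$, the following hold.
\begin{itemize}
\item[(i)] $\int_{B_r(x)}g\leq\delta r^\eta$, where $\delta=C\varepsilon^{1/(\alpha-1)}$.
\item[(ii)] If $\alpha-1+\omega\leq q\leq\alpha-\omega$, then
$$
\int_{B_r(x)}v^q\leq Cr^{n-mq},\qquad T(v^q)\leq C\varepsilon\,v^{q+1-\alpha}.
$$
\item[(iii)] The set $\{u>K\}$ is nonempty, and $v(x)\leq C\,{\rm dist}(x,\{u>K\})^{-m}$.
\end{itemize}
\end{lem}

{\bf Proof.} (i) Let $M(r)$ be the mean of $v$ over $\partial B_r(x)$, and let
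$$
y(r)=-r^{n-1}M'(r)=|S^{n-1}|^{-1}\int_{B_r(x)}g .
$$
Since $y$ increases and $M(\infty)=0$,
$$
M(r)=\int_r^\infty y(s)s^{1-n}ds\geq\frac{y(r)r^{2-n}}{n-2}.
$$
As $g\geq v^\alpha$, Jensen's inequality gives $y'\geq r^{n-1}M^\alpha\geq C^{-1}y^\alpha r^{-1-(n-2)\varepsilon}$. Integrating $y'y^{-\alpha}$ over $(r,\infty)$ yields $y(r)^{\alpha-1}\leq C\varepsilon r^{(n-2)\varepsilon}$. This proves (i). It also gives $M(r)\leq\delta r^{-m}$, after enlarging $C$.

(ii) We have $q\leq p_*-\omega/2$. By the weak Harnack inequality for superharmonic functions \cite[Theorem 8.18]{GT},
$$
r^{-n}\int_{B_r(x)}v^q\leq C\Big(\inf_{B_r(x)}v\Big)^q\leq C\min\{v(x),\delta r^{-m}\}^q .
$$
This proves the first bound. Since $mq-2\geq m\omega$,
$$
T(v^q)(x)\leq C\int_0^\infty r\min\{v(x),\delta r^{-m}\}^q\,dr\leq Cv(x)^q\Big(\frac\delta{v(x)}\Big)^{\alpha-1},
$$
which is the second.

(iii) For $L>0$ let $d_L(x)=\min\{L,{\rm dist}(x,\{u>K\})\}$, with $d_L\equiv L$ if the set is empty. Then $\Theta=\sup d_L^mv\leq L^mK$ is finite. Suppose $r=d_L(x)/2>0$. In $B_r(x)$ we have $u\leq K$ and $v\leq\Theta r^{-m}$. By Green's formula and (ii),
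\begin{align*}
v(x)&\leq M(r)+\int_{B_r(x)}\Gamma(x-y)g(y)\,dy\\
&\leq\delta r^{-m}+K^\beta(\Theta r^{-m})^\omega\,T(v^{\alpha-\omega})(x)\leq(\delta+C\varepsilon\Theta)r^{-m}.
\end{align*}
Thus $\Theta\leq C+C\varepsilon\Theta$, and $\Theta\leq C$ for small $\varepsilon$. Let $L\to\infty$. If $\{u>K\}$ were empty, we would get $v\equiv0$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm2}(ii) for bounded solutions.} We check the hypotheses of Lemma \ref{L2} for arbitrarily large $R$. This gives $u\leq K$ in $\R^n$, contradicting Lemma \ref{L3}(iii).

{\em Step 1: choice of $R$.} If $u(x)\geq K$, then $v(x)\geq2$ by (\ref{ord}). Since $v$ and $\Delta v$ are bounded, so is $\nabla v$. Hence there is $c_1>0$, depending on the solution, such that
\begin{equation}\label{mass}
u(x)\geq K\quad\Longrightarrow\quad\int_{B_1(x)}g\geq c_1 .
\end{equation}
Let $J$ be a large integer and $L=J^{1/(2\eta)}$. Divide $\{L<|x|<2L\}$ into $J$ shells of width $6d$, where $d=L^{1-2\eta}/6$. By Lemma \ref{L3}(i), the integral of $g$ over one of them is at most $CL^{-\eta}$. Let $R$ be the middle radius of that shell.

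For large $J$ we have $d\geq1$, and (\ref{mass}) shows that $u<K$ on $\{||x|-R|\leq2d\}$. By Lemma \ref{L3}(iii),
\begin{equation}\label{shell}
u<K\quad\mbox{and}\quad v\leq Cd^{-m}\qquad\mbox{on }\{R\leq|x|\leq R+d\}.
\end{equation}

{\em Step 2: the exterior potentials.} Let $\nu>0$. Suppose that $F\geq0$ satisfies $F\leq Cd^{-2-\nu}$ on the shell in (\ref{shell}), and $\int_{B_r(x)}F\leq Cr^{n-2-\nu}$ for all $x$ and all $r\geq d$. Treating the shell and its exterior separately, we get
$$
\|T(F1_{\{|y|>R\}})\|_R\leq CR^2d^{-2-\nu}+C\int_d^\infty(r^{-1-\nu}+Rr^{-2-\nu})\,dr\leq CR^{4\eta-\nu(1-2\eta)}.
$$
By (\ref{shell}) and Lemma \ref{L3}(i), this applies to $g$ with $\nu=m$.

Considering the cases $v\geq1$ and $v<1$ in (\ref{ord}), we find $f\leq C(g+v^{\alpha-1+\omega})$. So, by Lemma \ref{L3}(ii), the estimate applies to $f$ with $\nu=m\omega$.

Put $h_1=T(f1_{\{|y|>R\}})$ and $h_2=T(g1_{\{|y|>R\}})$. As $\varepsilon\to0$ we have $\eta\to0$ and $m\to n-2$. Thus, for a fixed small $\varepsilon$, as $R\to\infty$,
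$$
\|h_1\|_R\to0,\qquad \|h_2\|_R=o\big(R^{-(n-2)(1-\omega)}\big).
$$
On the other hand, superharmonicity gives $\inf_{B_R}v\geq c_2R^{2-n}$ for $R\geq1$, with $c_2>0$ depending on $v$. So for large $J$,
\begin{equation}\label{ext}
\|h_1\|_R\leq\varepsilon,\qquad\|h_2\|_R\leq\varepsilon\inf_{B_R}v^{1-\omega}.
\end{equation}

{\em Step 3: verification of (\ref{H}).} Let $\hat f=\min\{f,K^\sigma\}1_{B_R}$ and $\hat g=\min\{g,K^\sigma\}1_{B_R}$. Then
$$
u=1+z_1+T\hat f+h_1,\qquad v=z_2+T\hat g+h_2 .
$$
With $\rho=\min\{v,1\}$, (\ref{ord}) gives $\hat g\leq C\rho^\alpha$ and $\hat f\leq C\rho^\beta\leq C\rho^{\alpha-1+2\omega}$.

Let $0<\lambda<R$, and assume $[z_1]\leq0$ and $[z_2]\leq0$. Define
$$
e(x)=\Big(1-\frac{u(x^\lambda)}{u(x)}\Big)_++\Big(1-\frac{v(x^\lambda)}{v(x)}\Big)_+,\qquad N=\sup_{\lambda<|x|<R}\frac{\rho^\omega e}{\phi}.
$$
The number $N$ is finite, because $u,v$ are positive and $C^1$.

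For $\lambda<|y|<R$ we have $g(y^\lambda)\geq sg(y)$ with some $s\in[0,1]$ satisfying $1-s\leq Ce(y)$. Therefore $\hat g(y^\lambda)\geq s\hat g(y)$, and
$$
\hat g(y)-\big(\tfrac\lambda{|y|}\big)^{n+2}\hat g(y^\lambda)\leq C\hat g\,(e+\phi)\leq C(1+N)\,\phi\,v^{\alpha-\omega},
$$
where the last two expressions are evaluated at $y$. For $|y|\geq R$ the left side is nonpositive. The same holds for $\hat f$, with $v^{\alpha-1+\omega}$ in place of $v^{\alpha-\omega}$. By (\ref{F2}), (\ref{F3}) and Lemma \ref{L3}(ii),
$$
[T\hat f]\leq C\varepsilon(1+N)\phi v^\omega,\qquad[T\hat g]\leq C\varepsilon(1+N)\phi v^{1-\omega}.
$$
Now use (\ref{F1}), (\ref{ext}), $[1]=\phi$ and $\max\{1,v^\omega\}\leq u$. On $\{\lambda<|x|<R\}$ we obtain
\begin{equation}\label{close}
[u]\leq\phi\big(1+C\varepsilon(1+N)u\big),\qquad[v]\leq C\varepsilon(1+N)\phi v^{1-\omega}.
\end{equation}
Since $e\leq[u]_+/u+[v]_+/v$, it follows that $N\leq1+C\varepsilon(1+N)$. Hence $N\leq2$ for small $\varepsilon$.

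Where $u>K/2$, we have $v>1$ and $1/u<\kappa/2$. So (\ref{close}) implies (\ref{H}) for small $\varepsilon$. \hfill$\Box$

\medskip
It remains to show that the solution is bounded when $n=3$. This follows from a local estimate, in which $c>0$ is again arbitrary.

\begin{lem}\label{L4}
Let $n=3$. There are $K_0,\delta_0\in(0,1)$, depending only on $\beta$, with the following property. If a solution satisfies (\ref{ord}) and
$$
r^\gamma c\leq\delta_0,\qquad r^{\gamma-1}\int_{B_r(x_0)}g\leq\delta_0,
$$
then $u\leq K_0r^{-\gamma}$ in $B_{r/2}(x_0)$.
\end{lem}

{\bf Proof.} In a fixed compact set $u$ is bounded, so the statement holds for all sufficiently small balls contained in it. By induction on dyadic scales, we may assume the statement for all balls contained in $B_r(x_0)$ of radius at most $r/2$. After scaling, $B_r(x_0)=B_1$. The constants $C$ below do not depend on $K_0$ or $\delta_0$. From $v^\sigma\leq g$ and (\ref{ord}),
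\begin{equation}\label{small}
\|u\|_{L^1(B_1)}\leq C\delta_0^{1/\sigma}.
\end{equation}

Fix an integer $J$, depending only on $\beta$, such that $d=1/(4J)$ satisfies $4d^\gamma\leq1$. Divide $\{1/2<|x|<1\}$ into $J$ shells of width $2d$. The integral of $g$ over one of them is at most $4d\delta_0$. Let $R$ be its middle radius. For $|y|=R$,
$$
d^{\gamma-1}\int_{B_d(y)}g\leq4d^\gamma\delta_0\leq\delta_0 .
$$
This is where $n=3$ is used: in dimension $n$ the scale invariant weight is $d^{\gamma+2-n}$.

The induction hypothesis gives $u\leq d^{-\gamma}$ on $\{||x|-R|<d/2\}$. Hence $0\leq-\Delta u\leq d^{-2}u$ there. By the local maximum principle \cite[Theorem 9.20]{GT} and (\ref{small}),
$$
u\leq C\delta_0^{1/\sigma}<K_0\qquad\mbox{on }\{||x|-R|\leq d/4\},
$$
provided $\delta_0$ is small in terms of $K_0$.

Define $z_1,z_2$ as in Lemma \ref{L2}, with $K=K_0$. Let $H_1=u-z_1$ and $H_2=v-z_2$. By (\ref{ord}), $0\leq H_i\leq u$. Also $0\leq-\Delta H_i\leq K_0^\sigma$ in $B_{R+d/4}$. Interior estimates and (\ref{small}) give
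$$
\|H_i\|_R\leq C\big(\delta_0^{1/\sigma}+K_0^\sigma\big)\leq\frac{\kappa K_0}{2A},
$$
if we choose first $K_0$ and then $\delta_0$ small. We also require $A\delta_0<K_0/2$. Then $u\geq v\geq K_0/(2A)$ wherever $u>K_0/2$.

If $[z_1]\leq0$ and $[z_2]\leq0$, then $[u]\leq[H_1]$ and $[v]\leq[H_2]$, so (\ref{F1}) yields (\ref{H}). Lemma \ref{L2} gives $u\leq K_0$ in $B_R\supset B_{1/2}$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{thm2}(ii) for $n=3$.} Normalize $c=1$. Fix $r\in(0,1)$, depending only on $\beta$, with $r^\gamma\leq\delta_0$. By Lemma \ref{L3}(i), for small $\varepsilon$ and every $x_0$,
$$
r^{\gamma-1}\int_{B_r(x_0)}g\leq\delta/r\leq\delta_0 .
$$
Lemma \ref{L4} shows that $u$, and hence $v$, is bounded in $\R^3$. This case has already been excluded. \hfill$\Box$

\section{Proof of the existence of unequal components}

{\bf Proof of Theorem \ref{thm3}.} If $\beta<\frac4{n-2}$, then $\alpha>\beta+1$ and $\sigma>p^*$ for all $\alpha>p^*-\min\{\beta,p^*-1-\beta\}$, and Theorem \ref{thm1} applies. So let $\beta\geq\frac4{n-2}$. By Theorem \ref{thm1} again, we need only treat $\alpha<\beta+1$.

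For $0\leq\tau<1$, $\alpha>1$ and $\theta:=\beta+1-\alpha\geq0$, consider the radial problem
$$
-\Delta U=\tau U^\alpha V^\beta,\qquad-\Delta V=U^\beta V^\alpha,\qquad U(0)=V(0)=1,
$$
on its maximal interval of positivity. Both functions are nonincreasing. The identity
$$
\big(r^{n-1}V^2(U/V)'\big)'=r^{n-1}(UV)^\alpha(U^\theta-\tau V^\theta)
$$
shows that $U\geq V$. Hence the solution is entire as long as $b=-rV'/V$ stays bounded.

If $\tau>0$ and $\theta>0$, the pair $(U,\tau^{1/\theta}V)$ solves (\ref{S}) after a dilation of $x$, and its components differ at the origin. It thus suffices to find $\tau\in(0,1)$ for which $b$ is bounded.

Put $k=n-2$, $Q=r^2U^\beta V^{\alpha-1}$ and
$$
P=r^kV^2\Big(\frac{b(b-k)}2+\frac Q{\alpha+1}\Big).
$$
Then $P(0)=0$, and direct computation gives
\begin{align}
rb'&=b(b-k)+Q,\qquad rQ'\leq\big(2-(\alpha-1)b\big)Q,\label{ric}\\
P'&=r^{n-1}U^\beta V^{\alpha+1}\Big(\frac n{\alpha+1}-\frac k2+\frac{\beta}{\alpha+1}\frac{rU'}U\Big).\label{poh}
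\end{align}
If $\alpha\geq p^*$, then $P\leq0$, so $b<k$ for every $\tau$, and we are done.

For $(\tau,\alpha)=(0,p^*)$ we have $U\equiv1$, and $V$ is of the form (\ref{bubble}). Thus $b$ increases to $k$ and $Q\to0$. Choose $r_1$ such that
$$
\tfrac34k<b(r_1)<k,\qquad Q(r_1)<\tfrac3{16}k^2 .
$$
These inequalities persist on a rectangle $\mathcal R=[0,\tau_0]\times[p^*-\varepsilon_0,p^*]$ of parameters $(\tau,\alpha)$, with $0<\tau_0<1$. We may also assume that $\frac34k(\alpha-1)>2$ on $\mathcal R$.

For $r\geq r_1$, as long as $b\in[\frac34k,k]$, (\ref{ric}) shows that $Q$ decreases. Consequently $b'>0$ when $b$ first reaches $k$, and $b'<0$ when it first reaches $\frac34k$. Let $\mathcal A_+$ and $\mathcal A_-$ be the sets of parameters for which $b$ first leaves this interval through the upper and the lower end, respectively. They are disjoint and relatively open in $\mathcal R$.

At an upper exit $P>0$, and at a lower exit $P<0$. If there is no exit, then $V=O(r^{-3k/4})$, so $P\to0$ at infinity.

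By (\ref{poh}), $P$ is strictly decreasing for $(\tau,\alpha)=(\tau_0,p^*)$, so this point lies in $\mathcal A_-$. By openness, $(\tau_0,\alpha)\in\mathcal A_-$ for $p^*-\varepsilon_2<\alpha<p^*$, with some $\varepsilon_2\in(0,\varepsilon_0)$. For these $\alpha$ and $\tau=0$, the function $P$ is strictly increasing, so $(0,\alpha)\in\mathcal A_+$.

Since $[0,\tau_0]$ is connected, there is $\tau\in(0,\tau_0)$ for which $(\tau,\alpha)$ lies in neither set. For this $\tau$ the function $b$ is bounded, and the proof is complete. \hfill$\Box$

\end{document}
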